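\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bm}{\mathbf m}
\newcommand{\bh}{\mathbf h}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\CZ}{\mathcal{CZ}}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\sE}{\mathsf E}
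\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\Li}{Li}

\title[Integral bases and twisted multiple zeta values]{Zagier-Hoffman's conjectures in positive characteristic: integral bases and twisted values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Im, Kim, Le, Ngo Dac and Pham computed the dimension of the span of the $N$th cyclotomic multiple zeta values of fixed weight in positive characteristic, and gave a basis made of Carlitz multiple polylogarithms. We improve their theorem in two ways.

First, we give a basis which consists of cyclotomic multiple zeta values and is a basis over the polynomial ring, not only over its fraction field.

Second, we multiply the cyclotomic characters $\epsilon^{\deg a}$ by evaluations $a(\xi_1)^{m_1}\cdots a(\xi_k)^{m_k}$ at non-constant algebraic points outside the Frobenius orbit of $\theta$. For all exponents we determine the linear relations with algebraic coefficients among the resulting numbers, and we show that the dimensions eventually satisfy an iterate of the Fibonacci-like recurrence. If the total exponents are smaller than $q$ and have sum at most $q$, we obtain a closed dimension formula, which does not depend on the points. No such formula exists for arbitrary exponents.
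\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Classical multiple zeta values}

The $N$th cyclotomic multiple zeta values (MZV's) of weight $s_1+\dots+s_r$ are the convergent series
\[ \sum_{k_1>\dots>k_r>0}\frac{\epsilon_1^{k_1}\cdots\epsilon_r^{k_r}}{k_1^{s_1}\cdots k_r^{s_r}},\qquad \epsilon_j^N=1. \]
For $N=1$, Zagier \cite{Zag94} predicted the dimension of their span in each weight, and Hoffman \cite{Hof97} proposed the values with entries $2$ and $3$ as a basis. The upper bound is due to Terasoma \cite{Ter02} and Deligne-Goncharov \cite{DG05}. Brown \cite{Bro12} showed that Hoffman's values span, and Deligne \cite{Del10} found generators for $N=2,3,4,8$. The conjectures themselves remain open.

\subsection{Multiple zeta values in positive characteristic}

Let $\Fq$ have characteristic $p$. Let $A=\Fq[\theta]$, let $A_+$ be its set of monic elements, and let $K=\Fq(\theta)$. We embed $\overline K$ in the completed algebraic closure $\mathbb C_\infty$ of $\Fq(\!(1/\theta)\!)$. Let $\Gamma_N\subset\overline{\mathbb F}_q$ be the group of $N$th roots of unity and $\gamma_N$ its order. We put $A_N=A[\Gamma_N]$, $K_N=K(\Gamma_N)$ and $D_1=\theta^q-\theta$.

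A point $\xi=(\xi_1,\dots,\xi_k)$, with $k\ge0$, is called \emph{admissible} in the following two cases.
\begin{itemize}
\item \emph{Algebraic case}: $\xi_i\in\overline K\setminus\overline{\mathbb F}_q$, and $\theta,\xi_1,\dots,\xi_k$ lie in different orbits of the automorphism $x\mapsto x^q$ of $\overline K$.
\item \emph{Generic case}: the $\xi_i$ are independent variables $t_i$. Series are then summed for the Gauss norm.
\end{itemize}
Since $a(x^q)=a(x)^q$ for $a\in A$, separating the orbits of the $\xi_i$ from one another is only a normalization. We write $F=K_N(\xi)$ and $L=\overline K(\xi)$.

An \emph{index} is a triple $\kappa=(s,\bm,\epsilon)$ made of a weight $s\ge1$, a type $\bm=(m_1,\dots,m_k)\in\mathbb Z_{\ge0}^k$ and a root of unity $\epsilon\in\Gamma_N$. Put $|\bm|=\sum m_i$ and $a(\xi)^{\bm}=\prod a(\xi_i)^{m_i}$. To a word $(\kappa_1,\dots,\kappa_r)$ of indices we attach the \emph{twisted MZV}
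\[ \zeta_A(\kappa_1,\dots,\kappa_r)=\sum_{\substack{a_j\in A_+\\ \deg a_1>\dots>\deg a_r}}\ \prod_{j=1}^r\frac{\epsilon_j^{\deg a_j}\,a_j(\xi)^{\bm_j}}{a_j^{s_j}}, \]
where the terms are grouped by degrees (see Lemma \ref{lem:power} for convergence). Its weight is $\sum s_j$ and its type is $\sum\bm_j$. In type $0$ these are Harada's cyclotomic MZV's \cite{Har23}, which extend those of Thakur \cite{Tha04}. In general they are values of Pellarin's multiple zeta functions \cite{Pel16}. We denote by $\CZ_{N,w,\bm}(\xi)$ the $F$-span of those of weight $w$ and type $\bm$. The empty word has value $1$.

Let $\ell_d=\prod_{j=1}^d(\theta-\theta^{q^j})$ and $c_i(d)=\prod_{j=0}^{d-1}(\xi_i-\theta^{q^j})$. If $|\bm_j|<qs_j$ for all $j$, we also have the \emph{twisted polylogarithm}
\[ \Li(\kappa_1,\dots,\kappa_r)=\sum_{d_1>\dots>d_r\ge0}\ \prod_{j=1}^r\frac{\epsilon_j^{d_j}\,c(d_j)^{\bm_j}}{\ell_{d_j}^{s_j}}. \]
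In type $0$ this is a Carlitz multiple polylogarithm (CMPL) at roots of unity.

The main theorem of Im, Kim, Le, Ngo Dac and Pham \cite{IKLNP2} says that the set $\CS_{N,w}$ of such CMPL's of weight $w$ with $q\nmid s_j$ for all $j$ is a basis of the $K_N$-span of the cyclotomic MZV's of weight $w$. Hence the dimensions have generating series $1/(1-\gamma_NJ(X))=(1-X^q)/Q_N(X)$, where
\[ J(X)=\sum_{q\nmid s}X^s,\qquad Q_N(X)=1-\gamma_N(X+\dots+X^{q-1})-X^q. \]

\subsection{Statement of the main theorems}

\subsubsection{Main results}

The set $\CS_{N,w}$ is made of polylogarithms, and the expansion of an MZV in it can have denominators (Remark \ref{rem:den}). Our first theorem gives a basis without these two drawbacks.

\begin{theoremx}[Hoffman's conjecture over $A_N$]\label{thm:A}
Let $\CB_{N,w}$ be the set of $N$th cyclotomic MZV's of weight $w$ such that
\[ s_j\le q\ \text{ for all }j,\qquad s_r<q,\qquad \epsilon_{j+1}=1\ \text{ whenever }s_j=q. \]
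Then $\CB_{N,w}$ is a basis of the $A_N$-module spanned by the $N$th cyclotomic MZV's of weight $w$. Each of these MZV's, and each CMPL of weight $w$ at $N$th roots of unity, has its coordinates in $\mathbb F_p[\Gamma_N,D_1]$.
\end{theoremx}

We now turn to twisted values. Let $\iota_i$ be the index of weight $1$ with $\epsilon=1$ whose type is the $i$th unit vector. A word has a \emph{descent} if some entry $\iota_i$ comes immediately after an index whose type has $m_{i'}>0$ for some $i'>i$.

\begin{theoremx}[Hoffman's conjecture for twisted values]\label{thm:B}
Let $k<q$ and $\bm=(1,\dots,1)$. Let $\CS_{N,w,\bm}$ be the set of twisted polylogarithms of weight $w$ and type $\bm$ whose word has no descent and satisfies $q\nmid s_j$ for all $j$. Then $\CS_{N,w,\bm}$ is a basis of $\CZ_{N,w,\bm}(\xi)$ in the generic case, and at all admissible algebraic points outside a hypersurface depending on $N$ and $w$.
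\end{theoremx}

The dimension formula holds in a larger range and has no exceptional points. Define integers $d_N(w,\bm)$ by
\begin{equation}\label{eq:d}
\sum_{w,\bm}d_N(w,\bm)X^wY^{\bm}=\left(1-\frac{\gamma_NJ(X)}{1-X}\Big(\prod_{i=1}^k\frac{1-XY_i}{1-Y_i}-X\Big)\right)^{-1}.
\end{equation}

\begin{theoremx}[Zagier's conjecture for twisted values]\label{thm:C}
Suppose that $|\bm|\le q$ and that $m_i<q$ for all $i$. Then for all $N$, all $w$ and every admissible point $\xi$,
\[ \dim_F\CZ_{N,w,\bm}(\xi)=d_N(w,\bm). \]
\end{theoremx}

The two main theorems of \cite{IKLNP2} are the case $k=0$ of Theorems \ref{thm:B} and \ref{thm:C}. Our proofs do not use them. The last theorem puts no restriction on the type.

\begin{theoremx}[Arbitrary types]\label{thm:D}
Let $\xi$ be admissible.
\begin{enumerate}
\item The sum of all the spaces $\CZ_{N,w,\bm}(\xi)$ is direct, and it is linearly disjoint from $L$ over $F$. Each space has a basis of the form \eqref{eq:basis}. This basis, and the expansion of any twisted MZV in it, are computed by finite linear algebra on polynomials in one variable.
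\item For $n=|\bm|$, the series $Q_N(X)^{n+1}\sum_w\dim_F\CZ_{N,w,\bm}(\xi)X^w$ is a polynomial.
\item Let $1/\varrho$ be the positive root of $Q_N$. There is a constant $C>0$, independent of $\xi$, such that as $w\to\infty$,
\[ \dim_F\CZ_{N,w,\bm}(\xi)=d_N(w,\bm)+O(w^{n-q+1}\varrho^w)\sim Cw^n\varrho^w. \]
\end{enumerate}
\end{theoremx}

For arbitrary types we do not obtain a closed formula for the span of the twisted MZV's, although we do for the span of the twisted polylogarithms (Proposition \ref{prop:Li}). Some restriction in Theorem \ref{thm:C} is necessary. For $q>2$ its formula fails already for a type with $|\bm|=q+1$, and for a type with $|\bm|=2q-1$ the dimension depends on the admissible point (Remarks \ref{rem:sharp} and \ref{rem:jump}).

\subsubsection{Known results}

\begin{itemize}
\item \emph{Type $0$, $N=1$.} Here $\CB_{1,w}$ is Thakur's basis. Ngo Dac \cite{ND21} proved that it spans, and its independence was proved in \cite{CCM23,IKLNP1}. More recent work treats the relations over $\Fq$ \cite{HHLL26,IKN26}, Todd's relation conjecture \cite{Hu26} and the algebra structure \cite{Lai26}.

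\item \emph{Type $0$, general $N$.} The basis $\CS_{N,w}$ was obtained in \cite{IKLNP1} for $N=q-1$ and in \cite{IKLNP2} for all $N$. The latter paper also gives a generating set over $A_N$, which is in general not a basis.

\item \emph{Nonzero types.} Pellarin \cite{Pel16,Pel17} proved the product formula and gave examples of relations over $K(t_1,\dots,t_k)$. Gezmi\c s and Pellarin \cite{GP20} showed that the $K$-algebra of these functions is graded. For $\bm=(1,\dots,1)$ and $k<q$ they compared it with an algebra of multiple polylogarithms.
\end{itemize}

\subsection{Outline of the proof and plan of the paper}

\subsubsection{Part A: generating sets}
\begin{itemize}
\item[{\bf (A1)}] We place the twisted power sums in explicit finite-dimensional spaces of sequences. The method is Lagrange interpolation, as in Perkins \cite{Per14}. Related formulas appear in \cite{APT18}.
\item[{\bf (A2)}] Summation by parts gives a generating set for every type.
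\item[{\bf (A3)}] Two rewriting procedures give the generating sets of Theorems \ref{thm:A} and \ref{thm:B}. The first one uses a cyclotomic form of the carry relations of \cite{IKN26}, and refines the order used there by the positions of the nontrivial roots of unity.
\end{itemize}

\subsubsection{Part B: linear independence}
\begin{itemize}
\item[{\bf (B1)}] Following an idea of Denis \cite{Den06}, we realize the generators of (A2) as values of Mahler functions. These replace the dual $t$-motives of \cite{IKLNP2}.
\item[{\bf (B2)}] We show that these functions are linearly independent over algebraic functions, by an argument of the kind used in difference algebra (see \cite{Kar81}). A theorem of Fernandes \cite{Fer19} then gives the independence of their values.
\end{itemize}

\subsubsection{Plan of the paper}
Parts A and B occupy \S\ref{sec:alg} and \S\ref{sec:trans}. In \S\ref{sec:count} we count the elements of the resulting bases. The main theorems are deduced in \S\ref{sec:main}.

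\section{Twisted MZV's and nested sums}\label{sec:alg}

\subsection{Notation}

We fix $N$ and an admissible point $\xi$. Indices are multiplied by the rule
\[ (s,\bm,\epsilon)(s',\bm',\epsilon')=(s+s',\bm+\bm',\epsilon\epsilon'), \]
and we adjoin the neutral element $\mathbf 1=(0,0,1)$. Unless stated otherwise, $\kappa=(s,\bm,\epsilon)$ is an index and $n=|\bm|$. Let $\CZ_\kappa$ and $\CL_\kappa$ be the $F$-spans of the twisted MZV's and of the twisted polylogarithms with $\kappa_1\cdots\kappa_r=\kappa$. We write $\langle j\rangle$ for the remainder of $j$ modulo $q$.

Put $\theta_d=\theta^{q^d}$ for $d\in\mathbb Z$, and $\tau_i=\xi_i-\theta$. A sequence is a function of an integer $d\ge0$. We set $\sigma f(d)=f(d+1)$ and $\Delta=\sigma-1$. The basic sequences are $c_i$, $\alpha(d)=1/\ell_d$ and $v(d)=\theta-\theta_d$. They satisfy
\begin{equation}\label{eq:shift}
\sigma(v\alpha)=\alpha,\qquad \sigma v=v^q-D_1,\qquad \sigma c_i=(\tau_i+v)c_i.
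\end{equation}
For $d<0$ we put $\alpha(d)=0$ and define $c_i(d)$ by $c_i(d+1)=(\xi_i-\theta_d)c_i(d)$. Finally, let $x_\kappa=\epsilon^d\alpha^sc^{\bm}$.

For sequences $f_1,\dots,f_r$ which tend to $0$, define
\[ [f_1,\dots,f_r](d)=\sum_{d>d_1>\dots>d_r\ge0}f_1(d_1)\cdots f_r(d_r), \]
and let $I(f_1,\dots,f_r)$ be the limit of this sequence. Both equal $1$ for $r=0$. Thus $\Li(\kappa_1,\dots,\kappa_r)=I(x_{\kappa_1},\dots,x_{\kappa_r})$. From \eqref{eq:shift} we get
\begin{equation}\label{eq:beta}
\beta:=[\alpha^{q-1}]=-\frac{v^q\alpha^{q-1}}{D_1},\qquad \beta_i:=[\alpha c_i]=\frac{v\alpha c_i}{\tau_i}.
\end{equation}

We use two rules. The first is the \emph{stuffle rule}: a product of two brackets is the sum of the brackets obtained by interleaving their entries, where an entry of one may also be merged with an entry of the other by multiplication.

The second is summation by parts. Let $\bh,\bt$ be tuples of sequences tending to $0$, and suppose that $g(0)=0$ and $\Delta g\to0$. Then
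\begin{equation}\label{eq:parts}
I(\bh,\Delta g,\bt)=I(\bh\cdot g,\bt)-I(\bh,\sigma g\cdot\bt).
\end{equation}
Here $g$ multiplies the last entry of $\bh$, and $\sigma g$ multiplies the first entry of $\bt$. If $\bh$ is empty, the first term means $(\lim g)I(\bt)$. If $\bt$ is empty, the second term is omitted. To prove \eqref{eq:parts}, note that $[\Delta g,\bt]=g[\bt]-[\sigma g\cdot\bt]$, because both sides vanish at $0$ and have the same image under $\Delta$.

\subsection{Letters}

For $e\ge0$, let $\cR^e_\kappa$ be the space of sequences
\begin{equation}\label{eq:R}
f(d)=\phi(\theta_{d-e})\,\epsilon^d\alpha(d)^sc(d-e)^{\bm},\qquad\phi\in F[Z].
\end{equation}
We say that these sequences have \emph{lag} $e$. For fixed $\kappa$ and $e$, the sequence $f$ determines $\phi$. We have $\cR_\kappa^e\subset\cR_\kappa^{e+1}$ and $\cR^e_\kappa\cR^e_{\kappa'}\subset\cR^e_{\kappa\kappa'}$. Put $\cR_\kappa=\bigcup_e\cR^e_\kappa$.

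If $f\ne0$, then for large $d$ the number $|f(d)|$ is a positive constant times $|\theta|^{q^d\delta(f)}$, where
\begin{equation}\label{eq:deg}
\delta(f)=\frac1{q^e}\Big(\deg\phi+\frac n{q-1}\Big)-\frac{qs}{q-1}.
\end{equation}
An element of $\cR_\kappa$ which tends to $0$ is called a \emph{letter} of index $\kappa$. By \eqref{eq:deg}, the bounded elements of $\cR^e_\kappa$ form a finite-dimensional space, in which the letters have codimension at most $1$.

For fixed $e$ we put
\[ P_{\bm}(Z)=\prod_i(\xi_i-Z)^{m_i},\qquad\Lambda_\kappa(Z)=\frac{\epsilon P_{\bm}(Z)}{(\theta-Z^{q^{e+1}})^s}. \]
We call $f$ \emph{divisible} if $(\theta-Z^{q^e})^s$ divides $\phi$. Passing from $e$ to $e+1$ replaces $\phi$ by $P_{\bm}(Z)\phi(Z^q)$. So, by admissibility, divisibility does not depend on $e$.

\begin{lemma}\label{lem:lag}
Let $g\in\cR^e_\kappa$.
\begin{enumerate}
\item We have $\sigma g\in\cR_\kappa$ if and only if $g$ is divisible. In that case $g(0)=0$, and $\sigma g$ has lag $\max(e-1,0)$.
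\item If $\Delta g$ is a letter of index $\kappa$ and lag $e'$, then $g$ is divisible, converges, and has lag $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $\sigma g$ is given by \eqref{eq:R} with $\phi$ replaced by $\Lambda_\kappa(Z)\phi(Z^q)$. If $\sigma g\in\cR_\kappa$, then after increasing $e$ this rational function is a polynomial, so $g$ is divisible. Conversely, if $\phi=(\theta-Z^{q^e})^s\phi_1$, then $g(0)=0$ and
\[ \sigma g(d)=\epsilon\,\phi_1(\theta_{d-e+1})\,\epsilon^d\alpha(d)^sc(d-e+1)^{\bm}. \]
This proves (1). In (2), $g$ converges because $\Delta g\to0$, and it is divisible by (1). As long as $e>e'$, the identity $g=\sigma g-\Delta g$ shows that $g$ has lag $e-1$.
\end{proof}

\subsection{Twisted power sums}

Let $S_\kappa(d)=\epsilon^d\sum a(\xi)^{\bm}/a^s$, where $a$ runs over the set $A_{+,d}$ of monic polynomials of degree $d$. Then $\zeta_A(\kappa_1,\dots,\kappa_r)=I(S_{\kappa_1},\dots,S_{\kappa_r})$.

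\begin{lemma}\label{lem:power}
\begin{enumerate}
\item The sequence $S_\kappa$ is a letter of index $\kappa$ and lag $n$.
\item If $n<q$, then $S_\kappa$ is a linear combination of the $v^jx_\kappa$ with $\langle j\rangle\le n$. If moreover $s=1$, then $S_\kappa=x_\kappa$.
\item If $n=q$, then $S_\kappa$ has lag $0$ for $s\ge2$. For $s=1$ we have $S_\kappa=\epsilon^d\Delta\psi$, where $\psi(d)=\alpha(d-1)c(d-1)^{\bm}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\epsilon=1$. Write $a=\theta^d(1+u_1\theta^{-1}+\dots+u_d\theta^{-d})$ and expand $a(\xi)^{\bm}a^{-s}$ in monomials in the $u_j$. A monomial which omits some $u_j$ sums to $0$ over $\Fq^d$. The factor $a(\xi)^{\bm}$ supplies at most $n$ of the $u_j$. Hence $|S_\kappa(d)|\le C^d|\theta|^{-(1+2+\dots+(d-n))}$ for some $C$, and $S_\kappa\to0$.

Put $D_l=\prod_{0\le i<l}(\theta_l-\theta_i)$. Carlitz's polynomials
\[ E_j(z)=\sum_{l\ge0}\frac{\alpha(j-l)^{q^l}}{D_l}z^{q^l}\qquad(j\in\mathbb Z) \]
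vanish for $j<0$. We recall the following facts (see \cite[Chapter 3]{Gos96} and \cite{Per14}). The polynomial $E_d$ has degree $q^d$, is $0$ on polynomials of degree $<d$, and is $1$ on $A_{+,d}$. Moreover,
\begin{equation}\label{eq:Carlitz}
E_j^q=E_j+(\theta_{j+1}-\theta)E_{j+1},\qquad a(\xi_i)=\sum_jc_i(j)E_j(a)\quad(a\in A).
\end{equation}
Suppose that a polynomial $G$ of degree $<q^d$ satisfies $G(a)=a(\xi)^{\bm}$ on $A_{+,d}$. Comparing residues gives
\begin{equation}\label{eq:gen}
\sum_{s\ge1}S_{(s,\bm,1)}(d)z^{s-1}=\sum_{a\in A_{+,d}}\frac{G(a)}{a-z}=\frac{\alpha(d)G(z)}{1-E_d(z)}.
\end{equation}
Put $V_{i,d}=\sum_{j<d}c_i(j)E_j$. Taking differences in $d$, we find
\begin{equation}\label{eq:V}
V_{i,d}(z)=c_i(d)\sum_{l\ge0}\frac{\theta_l-\theta_d}{\xi_i-\theta_l}\cdot\frac{\alpha(d-l)^{q^l}}{D_l}z^{q^l}.
\end{equation}
For $j,l\ge0$ we also have
\begin{equation}\label{eq:coef}
\alpha(d-j-l)^{q^l}=\alpha(d)^{q^l}\prod_{i=1-j}^{l}(\theta_l-\theta_{d+i}).
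\end{equation}

(1) On $A_{+,d}$, the function $a(\xi_i)$ agrees with the polynomial
\[ V_{i,d-n}+\sum_{j=1}^nc_i(d-j)E_{d-j}+c_i(d). \]
Multiply these with multiplicities $m_i$. Then remove all $q$th powers of $E_{d-1},\dots,E_{d-n}$ by \eqref{eq:Carlitz}, replacing $E_d$ by $1$. This procedure does not depend on $d$. It gives a polynomial $G$ with the required values.

Each monomial of $G$ is a product of some $\prod E_{d-j}^{k_j}$, with $k_j<q$ and $b:=\sum k_j\le n$, and of at most $n-b$ factors $V_{i,d-n}$. Its degree is at most
\[ (q^d-q^{d-b})+(n-b)q^{d-n-1}<q^d. \]
So \eqref{eq:gen} applies. By \eqref{eq:V} and \eqref{eq:coef}, the coefficient of $z^{s-1}$ in $G/(1-E_d)$ is $\alpha(d)^{s-1}c(d-n)^{\bm}$ times a fixed polynomial in $\theta_{d-n}$ with coefficients in $F$.

(2) Put $G_0=\prod_i(c_i(d)+V_{i,d})^{m_i}$. If $n<q$, we can take $G=G_0$. By \eqref{eq:coef}, the coefficient of $z^{q^l}$ in $E_d$ is $\alpha^{q^l}$ times a polynomial in $v^q$. By \eqref{eq:V}, the coefficient in $V_{i,d}/c_i(d)$ has one further factor, of degree $1$ in $v$. The assertion follows.

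(3) If $n=q$, then \eqref{eq:Carlitz} shows that we can take $G=G_0-v(d)c(d-1)^{\bm}(1-E_d)$. The right-hand side of \eqref{eq:gen} becomes $\alpha G_0/(1-E_d)-\psi$. We conclude as in (2), using $\alpha c^{\bm}=\sigma\psi$.
\end{proof}

\subsection{A generating set for every type}\label{sec:closed}

Let $\cA=(\cA_\kappa)$ be a family in which $\cA_\kappa$ is a finite-dimensional $F$-space of letters of index $\kappa$. Put
\[ \cB_\kappa=\{g\in\cR_\kappa:\Delta g\in\cA_\kappa\},\qquad\cE_\kappa=\{\lim g:g\in\cB_\kappa\},\qquad\cE_{\mathbf 1}=F. \]
Each $\cE_\kappa$ has dimension at most $1$. We call $\cA$ a \emph{closed system} if
\[ (\cA_\kappa+\cB_\kappa)\cA_{\kappa'}\subset\cA_{\kappa\kappa'}\quad\text{for all }\kappa,\kappa'. \]
In that case $\cB_\kappa\cB_{\kappa'}\subset\cB_{\kappa\kappa'}$, because $\Delta(gg')=g\Delta g'+g'\Delta g+\Delta g\Delta g'$. Hence also $\cE_\kappa\cE_{\kappa'}\subset\cE_{\kappa\kappa'}$.

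Let $I_\kappa(\cA)$ be the $F$-span of the $I(f_1,\dots,f_r)$ with $f_j\in\cA_{\kappa_j}$ and $\kappa_1\cdots\kappa_r=\kappa$. Choose a generator $\pi_\kappa$ of each nonzero $\cE_\kappa$, with $\pi_{\mathbf 1}=1$. Choose also sets $\cH_\kappa\subset\cA_\kappa$ which lift bases of $\cA_\kappa/\Delta\cB_\kappa$.

\begin{proposition}\label{prop:span}
If $\cA$ is closed, then $I_\kappa(\cA)$ is the span of the elements
\begin{equation}\label{eq:basis}
\pi_{\kappa_0}I(h_1,\dots,h_r),\qquad r\ge0,\quad\cE_{\kappa_0}\ne0,\quad h_j\in\cH_{\kappa_j},
\end{equation}
with $\kappa_0\kappa_1\cdots\kappa_r=\kappa$.
\end{proposition}

\begin{proof}
We have $\lim g=I(\Delta g)$ for $g\in\cB_{\kappa_0}$. So the elements \eqref{eq:basis} lie in $I_\kappa(\cA)$, by the stuffle rule.

Conversely, we show by induction on $r$ that $\pi_{\kappa_0}I(f_1,\dots,f_r)$ is in their span. By multilinearity we may assume that each $f_j$ lies in $\cH_{\kappa_j}$ or in $\Delta\cB_{\kappa_j}$. If some $f_j$ equals $\Delta g$, then \eqref{eq:parts} lowers the length. The new entries belong to $\cA$, since $\sigma g=g+\Delta g$ and $\cA$ is closed.
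\end{proof}

By induction on the weight, we define a closed system $\cA^\zeta$ by
\begin{equation}\label{eq:rec}
\cA^\zeta_\kappa=FS_\kappa+\sum_{\kappa'\kappa''=\kappa}(\cA^\zeta_{\kappa'}+\cB^\zeta_{\kappa'})\cA^\zeta_{\kappa''}.
\end{equation}
By Lemmas \ref{lem:lag} and \ref{lem:power}, the elements of $\cA_\kappa^\zeta$ and $\cB_\kappa^\zeta$ are bounded and have lag $n$.

\begin{proposition}\label{prop:zeta}
We have $I_\kappa(\cA^\zeta)=\CZ_\kappa$.
\end{proposition}

\begin{proof}
Let $\mathcal S_\kappa$ be the $F$-span of the sequences $S_{\kappa_1}[S_{\kappa_2},\dots,S_{\kappa_r}]$ with $\kappa_1\cdots\kappa_r=\kappa$. Pellarin's product formula states that $S_\kappa S_{\kappa'}$ is an $\mathbb F_p$-linear combination of the generators of $\mathcal S_{\kappa\kappa'}$ when $\epsilon=\epsilon'=1$ (see \cite{Pel17} and \cite[\S2.2]{GP20}). Multiplying by $(\epsilon\epsilon')^d$ gives the same for all roots of unity.

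We claim that $ff'$ and $f[f']$ lie in $\mathcal S_{\kappa\kappa'}$ for $f\in\mathcal S_\kappa$ and $f'\in\mathcal S_{\kappa'}$. Suppose this is known in total weight $<w$. Then $[f][f']=[\,ff'+f[f']+f'[f]\,]$ lies in $[\mathcal S_{\kappa\kappa'}]$ in total weight $<w$. In weight $w$, the product formula writes $ff'$ and $f[f']$ as combinations of one power sum times a product of brackets of total weight $<w$. The claim follows.

Since $g=[\Delta g]$ for $g\in\cB^\zeta_\kappa$, the claim and \eqref{eq:rec} give $\cA^\zeta_\kappa\subset\mathcal S_\kappa$. Using the claim again, we get $I_\kappa(\cA^\zeta)\subset\CZ_\kappa$. The other inclusion is clear.
\end{proof}

\subsection{Brown-Deligne's theorems over $A_N$}

In this subsection all types are $0$, and we write indices as pairs $(s,\epsilon)$.

\begin{proposition}\label{prop:int}
Every cyclotomic MZV and every CMPL at $N$th roots of unity of weight $w$ is an $\mathbb F_p[\Gamma_N,D_1]$-linear combination of $\CB_{N,w}$.
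\end{proposition}

\begin{proof}
Put $e_d=E_d/\alpha(d)$. By \eqref{eq:Carlitz}, $e_{d+1}=e_d-\alpha(d)^{q-1}e_d^q$. So the coefficient of $z^{q^l}$ in $e_d$ is
\[ (-1)^l[\alpha^{q-1},\alpha^{q(q-1)},\dots,\alpha^{q^{l-1}(q-1)}](d). \]
By \eqref{eq:gen} with $G=1$ and the stuffle rule, every cyclotomic MZV is therefore an $\mathbb F_p$-linear combination of CMPL's. Reducing \eqref{eq:gen} modulo $z^q$ shows that $\zeta_A=\Li$ on words with all $s_j\le q$. Hence it suffices to treat CMPL's.

Apply \eqref{eq:parts} to $g=\epsilon^{d-1}(v\alpha)^q=-\epsilon^{-1}D_1x_{(1,\epsilon)}\beta$, for which $\sigma g=x_{(q,\epsilon)}$. For words $\bh,\bt$, put $\bw_1=(\bh,(q,\epsilon),\bt)$ and $\bw_2=(\bh,(q,\epsilon)\cdot\bt)$. We obtain
\begin{equation}\label{eq:carry}
\Li(\bw_1)+\Li(\bw_2)=-\epsilon^{-1}D_1\sum_{\bu}\Big(\Li(\bh,(1,\epsilon),\bu)+\Li(\bh\cdot(1,\epsilon),\bu)\Big).
\end{equation}
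Here $\bu$ runs over the terms of the stuffle product of the index $(q-1,1)$ with $\bt$. Terms in which an index is merged with an empty word are omitted.

Define the position of the $j$th entry of a word to be $s_1+\dots+s_{j-1}$. Let $\mu(\bw)$ be the sum of the positions of the entries with $\epsilon_j\ne1$. Call one word \emph{better} than another if its triple
\[ \big(-\mu(\bw),\ r,\ (s_1,\dots,s_r)\big) \]
is lexicographically larger. There are finitely many words of weight $w$. So it suffices to express every word outside $\CB_{N,w}$ through better words.

In passing from $\bw_1$ to any other word of \eqref{eq:carry}, no nontrivial root of unity moves to a larger position. Hence $\mu$ does not increase. A word outside $\CB_{N,w}$ falls under one of three cases.

\emph{Case 1: some entry is $(q+s,\epsilon)$ with $s\ge1$.} Write the word as $\bw_2$, where $\bt$ begins with $(s,1)$. Then $\mu(\bw_1)=\mu(\bw_2)$. Every other word in \eqref{eq:carry} is either longer than $\bw_2$, or has the same length and begins with $\bh\cdot(1,\epsilon)$. So it is better.

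\emph{Case 2: the last entry is $(q,\epsilon)$.} Write the word as $\bw_1$ with $\bt$ empty. The words on the right-hand side are better for the same reason.

\emph{Case 3: an entry $(q,\epsilon)$ is followed by $(s,\eta)$ with $\eta\ne1$.} Write the word as $\bw_1$, where $\bt$ begins with $(s,\eta)$. Then $\mu(\bw_2)<\mu(\bw_1)$. On the right-hand side, the position of $\eta$ drops by $q-1$, so that $\mu$ drops, except when $\bu=((q-1,1),\bt)$. For this $\bu$ the first word is longer than $\bw_1$. The second has the same length and begins with $\bh\cdot(1,\epsilon)$. So all these words are better.
\end{proof}

\begin{remark}\label{rem:den}
For $q=2$ and trivial roots of unity, two applications of \eqref{eq:carry} give
\[ (1+D_1^2)\,\zeta_A(2,1)=\Li(3)+D_1^2\Li(1,1,1), \]
where only the weights are displayed. So $\CS_{N,w}$ need not span over $A_N$.
\end{remark}

\subsection{Brown-Deligne's theorems for twisted polylogarithms}

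\begin{proposition}\label{prop:descent}
Let $\xi$ be generic, $k<q$ and $\bm=(1,\dots,1)$. Then $\CS_{N,w,\bm}$ spans all twisted polylogarithms of weight $w$ and type $\bm$ over $F$.
\end{proposition}

\begin{proof}
We identify types with subsets $U\subset\{1,\dots,k\}$, and write $\tau_U$, $c_U$, $\beta_U$ for products over $U$. The elements $\theta,\tau_1,\dots,\tau_k$ are algebraically independent. So $F$ has a valuation which gives $\tau_i$ the value $i$ and $\theta$ the value $qk+1$. Let $\mathcal O$ be its ring. The maximal ideal $\mathfrak p$ contains all $D_1/\tau_U$, and all $\tau_{i'}/\tau_i$ with $i'>i$.

Let $\mathcal L$ be the $\mathcal O$-span of the polylogarithms in question. By Nakayama's lemma we may work modulo $\mathfrak p\mathcal L$. By the stuffle rule, $\mathcal L$ contains each sum $I(f_1,\dots,f_r)$ of the given weight and type whose entries have the form $x_\kappa\beta^l\beta_W$. We use two congruences.

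(i) By \eqref{eq:beta}, $c_{i'}\beta_i=(\tau_{i'}/\tau_i)c_i\beta_{i'}$. So such a sum is congruent to $0$ if one of its entries contains a factor $c_{i'}\beta_i$ with $i'>i$.

(ii) Let $\kappa=(s,U,\epsilon)$ with $q\mid s$. Put
\[ g=\epsilon^{d-1}\tau_U^{-1}(v\alpha)^sc_U=\epsilon^{d-1}\tau_U^{-1}(-D_1\alpha\beta)^{s/q}c_U. \]
By \eqref{eq:shift} and \eqref{eq:beta},
\[ \sigma g=\epsilon^d\alpha^{s-|U|}\prod_{i\in U}(\alpha c_i+\beta_i)=\sum_{W\subset U}x_{\kappa_W}\beta_W,\qquad\kappa_W=(s-|W|,U\setminus W,\epsilon). \]
The terms of \eqref{eq:parts} which contain $g$ itself lie in $\mathfrak p\mathcal L$. Hence
\[ I(\bh,\sigma g,\bt)+I(\bh,\sigma g\cdot\bt)\equiv0. \]

Choose a total order on indices as follows. The largest are $\iota_1>\dots>\iota_k$. Next come the indices with $q\mid s$, arranged so that a larger $\max U$ gives a larger index, with $\max\emptyset=0$. The remaining indices come last. Order the words of weight $w$ lexicographically. It suffices to show that a word $(\kappa_1,\dots,\kappa_r)$ outside $\CS_{N,w,\bm}$ is congruent to a combination of smaller words.

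Suppose that the word has a descent, and let $\kappa_j=\iota_i$ be the last one. By (i), the sum in which $x_{\kappa_{j-1}},x_{\kappa_j}$ are replaced by the single entry $x_{\kappa_{j-1}}\beta_i$ is congruent to $0$. Its stuffle expansion consists of our word and of words whose $j$th entry is $\kappa_{j+1}$ or $\iota_i\kappa_{j+1}$. Both indices are smaller than $\iota_i$, since there is no descent at $\kappa_{j+1}$.

Otherwise, let $\kappa_j=(s,U,\epsilon)$ be the last entry with $q\mid s$, and apply (ii) at this entry. We get our word once, and further words which have the same first $j-1$ entries. Their $j$th entry is one of the following.
\begin{itemize}
\item $\kappa_j\kappa_{j+1}$. Its weight is at least $2$ and is not divisible by $q$.
\item $\kappa_W$ with $W\neq\emptyset$. Its weight is not divisible by $q$. It is not an $\iota_i$, since this would force $|U|=s\ge q$.
\item $\kappa_W\kappa_{j+1}$ with $W\ne\emptyset$. Its weight is at least $2$. By (i) we may assume that all elements of its type are smaller than those of $W$, hence smaller than $\max U$.
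\end{itemize}
In each case this entry is smaller than $\kappa_j$.
\end{proof}

\section{Mahler functions connected to nested sums}\label{sec:trans}

The aim of this section is the following result.

\begin{theorem}\label{thm:ind}
For each index $\kappa$, let $\cH_\kappa$ be a set of letters of index $\kappa$ which is linearly independent modulo $\Delta\cR_\kappa$. For $\kappa$ in some set of indices, let $g_\kappa\in\cR_\kappa$ be divisible with a nonzero limit $\pi_\kappa$, and put $\pi_{\mathbf 1}=1$. Then all the elements $\pi_{\kappa_0}I(h_1,\dots,h_r)$, with $r\ge0$ and $h_j\in\cH_{\kappa_j}$, are linearly independent over $L$.
\end{theorem}

A relation involves only finitely many of the $h$ and $g_\kappa$. We discard the others and fix a common lag $e$. Until \S\ref{sec:generic} the point $\xi$ is algebraic. Thus $L=\overline K$, and $F$ is finite over $K$.

\subsection{Mahler systems}

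We use the following result \cite[Theorem 1.2 and Corollary 1.1]{Fer19}. It refines the analogue of Nishioka's theorem in positive characteristic.

\begin{theorem}[Fernandes]\label{thm:Fer}
Let $f=(f_1,\dots,f_l)^{\top}$ be a vector of convergent power series in $F[[z]]$ with $f(z^q)=M(z)f(z)$, where $M\in\mathrm{GL}_l(F(z))$. Let $z_0\in\overline K$ lie in their disc of convergence, with $0<|z_0|<1$. Assume that:
\begin{itemize}
\item no $z_0^{q^d}$ with $d\ge0$ is a pole of $M$ or of $M^{-1}$;
\item the field $\overline K(z)(f_1,\dots,f_l)$ is separable over $\overline K(z)$, and $\overline K(z)$ is algebraically closed in it.
\end{itemize}
If the $f_i$ are linearly independent over $\overline K(z)$, then the $f_i(z_0)$ are linearly independent over $\overline K$.
\end{theorem}

\subsection{An auxiliary lemma}

Let $\sigma$ act on $L(\!(1/Z)\!)$ by $Z\mapsto Z^q$, fixing $L$. This field is separable over $L(Z)$. Let $\mathbb A$ be the algebraic closure of $L(Z)$ in it, which is stable under $\sigma$.

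\begin{lemma}\label{lem:rigid}
Let $\rho\in\mathbb A$.
\begin{enumerate}
\item Let each of $\kappa,\kappa'$ be an index or $\mathbf 1$. If $\rho\ne0$ and $\Lambda_\kappa\sigma\rho=\Lambda_{\kappa'}\rho$, then $\kappa=\kappa'$ and $\rho\in L$.
\item If $\kappa$ is an index and $\Lambda_\kappa\sigma\rho-\rho\in L[Z]$, then $\rho\in L[Z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in L\setminus\overline{\mathbb F}_q$, define a homomorphism $\nu_b\colon L(Z)^\times\to\mathbb Q$ by
\[ \nu_b(f)=\sum_{j\in\mathbb Z}q^j\operatorname{ord}_{b^{q^j}}f. \]
Since $\operatorname{ord}_x\sigma f=q\operatorname{ord}_{x^q}f$, we have $\nu_b(\sigma f)=\nu_b(f)$. Admissibility gives $\nu_\theta(\Lambda_\kappa)=-s$ and $\nu_{\xi_i}(\Lambda_\kappa)=m_i$.

Let $\rho$ have degree $l$ over $L(Z)$. In both parts $\sigma\rho$ is a nonconstant affine function of $\rho$ over $L(Z)$, so it also has degree $l$. Hence $\sigma$ maps the minimal polynomial of $\rho$ to that of $\sigma\rho$.

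(1) The norm $\mathsf n$ of $\rho$ satisfies $\sigma\mathsf n=(\Lambda_{\kappa'}/\Lambda_\kappa)^l\mathsf n$. Applying $\nu_\theta$ and the $\nu_{\xi_i}$ gives $s=s'$ and $\bm=\bm'$. So $\epsilon\sigma\rho=\epsilon'\rho$. Comparing Laurent expansions shows that $\rho$ is constant and $\epsilon=\epsilon'$.

(2) The discriminant $\mathsf d\ne0$ of $\rho$ satisfies $\sigma\mathsf d=\Lambda_\kappa^{-l(l-1)}\mathsf d$. Applying $\nu_\theta$ gives $l=1$, so $\rho$ is rational. Suppose that it has a pole at $b\in L$.

If the Frobenius orbit of $b$ contains no $\xi_i$, then $\Lambda_\kappa$ has no zero in this orbit. So $\rho$ has a pole at $b^{1/q}$ whose order is at least $q$ times the order at $b$. Iterating gives poles of unbounded order. Otherwise the orbit is infinite and contains no pole of $\Lambda_\kappa$. Then $\rho$ has poles at $b^q,b^{q^2},\dots$. Both conclusions are impossible.
\end{proof}

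\subsection{Construction of the functions}

By Lemma \ref{lem:lag}, the spaces of all letters of lag $e$ form a closed system. We enlarge the sets $\cH_\kappa$ and the collection of the $g_\kappa$ so that they give the choices of \S\ref{sec:closed} for this system.

For $f\in\cR_\kappa^e$ with polynomial $\phi_f$, put
\[ f^{[j]}=\phi_f(Z^{q^j})\prod_{0\le l<j}\Lambda_\kappa(Z^{q^l})\in F(Z)\qquad(j\ge0). \]
This construction is multiplicative in $f$. It satisfies
\[ f^{[j+1]}=\Lambda_\kappa\,\sigma(f^{[j]}),\qquad f^{[j]}(\theta_{-e})=f(j)/c(-e)^{\bm}, \]
and $(\sigma f)^{[j]}=f^{[j+1]}$ if $f$ is divisible.

Fix $R$ with $|\theta_{-e-1}|<R<|\theta_{-e}|$. The finite poles of $f^{[j]}$ lie in $|Z|<R$. Its degree is $q^{j+e}\delta(f)+O(1)$, and its Gauss norm on $|Z|=R$ is $O(R^{\deg f^{[j]}})$. So for letters $f_1,\dots,f_r$ of lag $e$, the series
\[ T(f_1,\dots,f_r)=\sum_{j_1>\dots>j_r\ge0}f_1^{[j_1]}\cdots f_r^{[j_r]} \]
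converges in $F(\!(1/Z)\!)$ and for this norm. It defines a Laurent series which converges for $|Z|\ge R$ and may be evaluated termwise. The same holds for
\[ \Pi_\kappa=\lim_jg_\kappa^{[j]}=g_\kappa^{[0]}+T(\Delta g_\kappa), \]
which satisfies $\Pi_\kappa=\Lambda_\kappa\sigma\Pi_\kappa$. Put $\Pi_{\mathbf 1}=1$.

We attach to a symbol $\bw=(\kappa_0;h_1,\dots,h_r)$ its length $r$, its total index $\kappa=\kappa_0\cdots\kappa_r$, the function $\Lambda_{\bw}=\Lambda_\kappa$ and the series $G_{\bw}=\Pi_{\kappa_0}T(h_1,\dots,h_r)$. Then
\begin{equation}\label{eq:value}
G_{\bw}(\theta_{-e})=\pi_{\kappa_0}I(h_1,\dots,h_r)/c(-e)^{\bm}.
\end{equation}
In particular $\Pi_{\kappa_0}\ne0$. Let $\bw^-$ be obtained by deleting $h_r$. Separating the terms with $j_r=0$ gives
\[ G_{\bw}=\Lambda_{\bw}\sigma G_{\bw}+\phi_{h_r}\Lambda_{\bw^-}\sigma G_{\bw^-}, \]
where the last term is absent for $r=0$. Therefore
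\begin{equation}\label{eq:system}
\Lambda_{\bw}\sigma G_{\bw}=G_{\bw}-\phi_{h_r}G_{\bw^-}+\phi_{h_r}\phi_{h_{r-1}}G_{\bw^{--}}-\cdots.
\end{equation}

\subsection{Linear independence at algebraic points}

\begin{lemma}\label{lem:func}
The series $G_{\bw}$ are linearly independent over $\mathbb A$.
\end{lemma}

\begin{proof}
Take a finite set of symbols which is stable under $\bw\mapsto\bw^-$, and order it totally in a way that refines the length. Suppose that there is a nontrivial relation $\sum\rho_{\bw}G_{\bw}=0$. Choose one whose largest symbol $\bw_0$ is as small as possible, and normalize it by $\rho_{\bw_0}=1$. Let $r$ be the length of $\bw_0$.

Apply $\Lambda_{\bw_0}\sigma$ and use \eqref{eq:system}. We get a relation with the same largest symbol and with leading coefficient $1$. By minimality, it is the same relation.

For $\bw$ of length $r$, this means $\Lambda_{\bw_0}\sigma\rho_{\bw}=\Lambda_{\bw}\rho_{\bw}$. By Lemma \ref{lem:rigid}(1), $\rho_{\bw}\in L$, and $\rho_{\bw}=0$ unless $\bw$ and $\bw_0$ have the same total index. If $r=0$, the relation therefore reads $G_{\bw_0}=0$, which is false.

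If $r>0$, put $\bu=\bw_0^-$ and let $\kappa$ be the index of the last letter of $\bw_0$. Comparing the coefficients of $G_{\bu}$ gives
\[ \Lambda_\kappa\sigma\rho_{\bu}-\rho_{\bu}=\sum_{h\in\cH_\kappa}\rho_{(\bu,h)}\phi_h. \]
By Lemma \ref{lem:rigid}(2), $\rho_{\bu}\in L[Z]$. Clear the denominator of $\Lambda_\kappa$, and apply to the coefficients an $F$-linear map $L\to F$ which fixes $1$. We obtain a nontrivial combination of $\cH_\kappa$ in $\Delta\cR_\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind} in the algebraic case]
Let $\mathcal G$ be the $L(Z)$-span of all the $G_{\bw}$. We first check that it is a ring. For $g\in\cB_\kappa$, the limit of $g^{[j]}$ is linear in $g$ and is $0$ when $g$ is a letter. So it is $0$ if $\cE_\kappa=0$, and is a multiple of $\Pi_\kappa$ otherwise. Hence the stuffle rule and the proof of Proposition \ref{prop:span} apply to the sequences $j\mapsto f^{[j]}$. The only change is that $g^{[0]}$ need not vanish. This adds a term $-g^{[0]}T(\bh)$ to \eqref{eq:parts} when $\bt$ is empty, which is harmless since $g^{[0]}\in F[Z]$.

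By Lemma \ref{lem:func}, the ring $\mathcal G$ is linearly disjoint from $\mathbb A$ over $L(Z)$, and so is its fraction field. Hence $L(Z)$ is algebraically closed in that field. The field is also separable over $L(Z)$, being contained in $L(\!(1/Z)\!)$.

Now put $z=1/Z$ and $z_0=1/\theta_{-e}$. Take a finite set of symbols stable under $\bw\mapsto\bw^-$, and multiply the $G_{\bw}$ by a common power of $z$ to get power series. By \eqref{eq:system} they satisfy a triangular Mahler system. Admissibility shows that the $\Lambda_{\bw}$ have no zero or pole at $\theta_{d-e}$ for $d\ge0$. So Theorem \ref{thm:Fer} applies, and we conclude by \eqref{eq:value}.
\end{proof}

\subsection{The generic point}\label{sec:generic}

\begin{proof}[Proof of Theorem \ref{thm:ind} in the generic case]
Suppose that there is a nontrivial relation. After scaling, its coefficients lie in $\overline K[t]$, and the polynomials of the finitely many $h$ and $g_\kappa$ lie in $K_N[t][Z]$. All the sums then converge in the Tate algebra, in which each $t_i-\theta_j$ is a unit. So they can be evaluated at any point of the closed unit polydisc.

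By Lemma \ref{lem:lag}, $\Delta$ is injective on $\cR_\kappa$. By the same lemma, $\cH_\kappa$ is independent modulo $\Delta\cR_\kappa$ if and only if the linear map
\[ ((\rho_h),g)\mapsto\sum\rho_hh-\Delta g,\qquad g\in\cR_\kappa^e\text{ bounded}, \]
is injective. In terms of the polynomials $\phi$, this map has a finite matrix with entries in $K_N[t]$. So it stays injective outside a hypersurface. By \eqref{eq:deg}, the limit of $g_\kappa$ stays nonzero wherever the leading coefficient of its polynomial does not vanish.

The unit disc of $\overline K$ contains infinitely many infinite Frobenius orbits. Hence the admissible algebraic points of the polydisc are Zariski dense. Specializing at a suitable one contradicts the algebraic case.
\end{proof}

\section{Counting letters}\label{sec:count}

For a closed system $\cA$, let $\cB_\kappa^0$ be the space of letters in $\cB_\kappa$. Put
\[ \sE=1+\sum_\kappa\dim\cE_\kappa\,X^sY^{\bm},\qquad\sH=\sum_\kappa(\dim\cA_\kappa-\dim\cB^0_\kappa)X^sY^{\bm}. \]

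\begin{corollary}\label{cor:hilb}
The elements \eqref{eq:basis} of total index $\kappa$ form a basis of $I_\kappa(\cA)$, and
\[ 1+\sum_\kappa\dim I_\kappa(\cA)\,X^sY^{\bm}=\frac{\sE}{\sE-\sH}. \]
\end{corollary}

\begin{proof}
We have $\cA_\kappa\cap\Delta\cR_\kappa=\Delta\cB_\kappa$. So the first assertion follows from Proposition \ref{prop:span} and Theorem \ref{thm:ind}. Since $\Delta$ is injective on $\cB_\kappa$, we have $|\cH_\kappa|=\dim\cA_\kappa-\dim\cB_\kappa^0-\dim\cE_\kappa$. The generating series of the basis is thus $\sE/(1-(\sH-\sE+1))$.
\end{proof}

We shall compare $\sE$ and $\sH$ with
\[ \sE_*=\frac1{(1-X^{q-1})\prod_i(1-XY_i)},\qquad\sH_*=\gamma_N\sum_{\bm}\frac{X(1-X^{|\bm|+1})}{(1-X)^2(1-X^q)}Y^{\bm}. \]
Since $J=X(1-X^{q-1})/((1-X)(1-X^q))$, the series \eqref{eq:d} equals $\sE_*/(\sE_*-\sH_*)$.

\subsection{Twisted polylogarithms}

Let $M_\kappa$ be the span of the $v^jx_\kappa$ with
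\[ j\ge0,\qquad\langle j\rangle\le n,\qquad(q-1)j+n\le qs. \]
By \eqref{eq:deg}, the last condition says that $v^jx_\kappa$ is bounded. The letters in $M_\kappa$ are spanned by the $v^jx_\kappa$ for which it is strict. We denote their space by $\cA_\kappa^{\Li}$.

\begin{proposition}\label{prop:Li}
The system $\cA^{\Li}$ is closed, and $I_\kappa(\cA^{\Li})=\CL_\kappa$. For this system $\sE=\sE_*$ and
\[ \sH=\gamma_N\sum_{s,\bm}\#\{0\le j<s:\ \langle j\rangle\le|\bm|,\ (q-1)j+|\bm|<qs\}\,X^sY^{\bm}. \]
Thus $\sE_*/(\sE_*-\sH)$ gives the dimensions of the spans of twisted polylogarithms in all weights and types.
\end{proposition}

\begin{proof}
For every $j\ge s$, \eqref{eq:shift} gives
\begin{equation}\label{eq:sigmav}
\sigma(v^jx_\kappa)=\epsilon\,(v^q-D_1)^{j-s}\prod_i(\tau_i+v)^{m_i}\,x_\kappa.
\end{equation}
All the exponents of $v$ on the right have remainder at most $n$. An element $g\in\cB_\kappa$ is bounded, divisible and of lag $0$. Hence $\sigma g\in M_\kappa$, and $g=\sigma g-\Delta g\in M_\kappa$. Since $M_\kappa M_{\kappa'}\subset M_{\kappa\kappa'}$, the system is closed.

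It also follows from \eqref{eq:sigmav} that $\cB^0_\kappa$ is exactly the space of divisible letters in $M_\kappa$. These are spanned by the letters $v^jx_\kappa\in M_\kappa$ with $j\ge s$. This gives $\sH$.

If $g\in\cB_\kappa$ has a nonzero limit, its highest exponent $j$ satisfies $j\ge s$ and $(q-1)j+n=qs$. So $s=n+(q-1)l$ with $l=j-s\ge0$. Comparing highest terms in \eqref{eq:sigmav} gives $\epsilon=1$. Conversely, for such $\kappa$ we can take $g=\beta^l\prod\beta_i^{m_i}$. This gives $\sE=\sE_*$.

Finally, let $v^jx_\kappa$ be a letter in $M_\kappa$. Write $j=ql+\langle j\rangle$, and choose $\bm'\le\bm$ with $|\bm'|=\langle j\rangle$. By \eqref{eq:beta},
\begin{equation}\label{eq:mono}
v^jx_\kappa\in F^\times x_{\kappa'}\beta^l\prod_i\beta_i^{m_i'},\qquad\kappa'=(s-(q-1)l-\langle j\rangle,\ \bm-\bm',\ \epsilon).
\end{equation}
The inequality $(q-1)j+n<qs$ says that $|\bm-\bm'|$ is smaller than $q$ times the weight of $\kappa'$. So $\kappa'$ is an index and $x_{\kappa'}$ is a letter. The stuffle rule now gives $I_\kappa(\cA^{\Li})=\CL_\kappa$.
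\end{proof}

\subsection{Twisted MZV's of small type}

From now on $\cB$, $\cE$, $\sE$ and $\sH$ refer to the system $\cA^\zeta$. A subscript $\bm$ denotes the coefficient of $Y^{\bm}$.

\begin{proposition}\label{prop:small}
\begin{enumerate}
\item If $n<q$, then $\cA^\zeta_\kappa=\cA_\kappa^{\Li}$ and $\CZ_\kappa=\CL_\kappa$. Moreover $\sE_{\bm}=(\sE_*)_{\bm}$ and $\sH_{\bm}=(\sH_*)_{\bm}$.
\item If $n=q$ and all $m_i<q$, then $\sE_{\bm}=(\sE_*)_{\bm}+X$ and $\sH_{\bm}=(\sH_*)_{\bm}+\gamma_NXJ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lemma \ref{lem:power} and \eqref{eq:rec} give $\cA_\kappa^\zeta\subset\cA_\kappa^{\Li}$. Conversely, $x_\kappa=S_{(1,\bm,\epsilon)}S_{(1,0,1)}^{s-1}$ lies in $\cA^\zeta_\kappa$. Hence $\beta$ and the $\beta_i$ lie in $\cB$, and \eqref{eq:mono} gives the other inclusion. For $n<q$, the condition $(q-1)j+n<qs$ follows from $j<s$. So Proposition \ref{prop:Li} gives
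\[ \sH_{\bm}=\gamma_N\frac X{1-X}\sum_{\langle j\rangle\le n}X^j=(\sH_*)_{\bm}. \]

(2) Now $M_\kappa$ is the space of all bounded elements of lag $0$. By Lemma \ref{lem:power}(3), $\psi\in\cB_{(1,\bm,1)}$. Its limit is nonzero because $\delta(\psi)=0$. Put
\[ M'_\kappa=M_\kappa+\psi M_{(s-1,0,\epsilon)},\qquad\text{where }M_{(0,0,\epsilon)}=F\epsilon^d. \]
If $g\in\cR^1_\kappa$ is bounded and divisible, then $\sigma g\in M_\kappa$ by Lemma \ref{lem:lag}. If also $\Delta g\in M'_\kappa$, then $g\in M'_\kappa$. So \eqref{eq:rec}, part (1) and induction on $s$ give $\cA^\zeta_\kappa+\cB_\kappa\subset M'_\kappa$.

We claim that every letter in $M'_\kappa$ lies in $\cA^\zeta_\kappa$. For the letters in $M_\kappa$ this follows from \eqref{eq:mono}, since a letter $x_{\kappa'}$ of type $\bm$ has weight at least $2$ and is a product of two such letters of smaller types. For the letters in $\psi M_{(s-1,0,\epsilon)}$ it follows from $\psi\in\cB$. The two summands contain non-letters only when $s=1+(q-1)l$. They are then spanned, modulo their letters, by $\epsilon^d(\sigma\psi)\beta^l$ and $\epsilon^d\psi\beta^l$. The difference of these is $S_{(1,\bm,\epsilon)}\beta^l\in\cA_\kappa^\zeta$. The claim follows.

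Consequently $\cB^0_\kappa$ is the space of divisible letters in $M'_\kappa$. The sequence $\epsilon^d\psi\beta^l$ is divisible, and it converges only for $\epsilon=1$. Hence
\[ \sE_{\bm}=\frac X{1-X^{q-1}}=(\sE_*)_{\bm}+X, \]
and $\dim\cA^\zeta_\kappa-\dim\cB_\kappa^0$ is the codimension of the divisible elements in $M'_\kappa$.

In lag $1$ we have $v=\theta-Z^q$, and an element of $M'_\kappa$ has polynomial
\[ \phi_1(v)P_{\bm}(Z)+v\phi_2(v^q). \]
The polynomial $P_{\bm}$ has degree $q$ and at least two distinct roots. So it contains a term $Z^i$ with $0<i<q$. Since $1,Z,\dots,Z^{q-1}$ is a basis of $F[Z]$ over $F[v]$, the element is divisible if and only if $v^s$ divides both $\phi_1(v)$ and $v\phi_2(v^q)$. All terms of $v$-degree $<s$ in these two polynomials satisfy the boundedness conditions. So the codimension is $s+\#\{0\le j<s-1:q\mid j\}$, and
\[ \sH_{\bm}=\gamma_N\Big(\frac X{(1-X)^2}+\frac{X^2}{(1-X)(1-X^q)}\Big)=(\sH_*)_{\bm}+\gamma_NXJ. \qedhere \]
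\end{proof}

\begin{remark}
For $n<q$ this makes the basis \eqref{eq:basis} explicit at every admissible point. By \eqref{eq:sigmav}, the $v^jx_\kappa$ with $j<s$ and $\langle j\rangle\le n$ form a basis of $\cA^\zeta_\kappa/\Delta\cB^0_\kappa$. We take them as $\cH_\kappa$, except when $\epsilon=1$ and $s=n+(q-1)l$ with $l\ge0$. In that case we omit one which occurs in the expansion of $\Delta(\beta^l\prod\beta_i^{m_i})$.
\end{remark}

\subsection{Twisted MZV's of arbitrary type}

\begin{proposition}\label{prop:rational}
For every $\bm$, the series $\sE_{\bm}$ and $\sH_{\bm}$ become polynomials after multiplication by $(1-X^{q-1})(1-X^q)$.
\end{proposition}

\begin{proof}
Fix $\bm$ and $\epsilon$, and let $s$ vary. The spaces $\cE_\kappa$ have dimension at most $1$. Multiplication by $\lim\beta\neq0$ is injective and raises $s$ by $q-1$. So their dimensions are eventually periodic with period $q-1$. This settles $\sE_{\bm}$.

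Grade the polynomial ring $F[\alpha,\beta]$ by giving $\alpha$ and $\beta$ the weights $1$ and $q-1$. The polynomials $Z^i(\theta-Z^{q^n})^{ql}$, with $0\le i<q^{n+1}$ and $l\ge0$, form a basis of $F[Z]$ with distinct degrees. By \eqref{eq:deg}, those which give bounded elements of $\cR_\kappa^n$ satisfy $(q-1)l\le s$. So all bounded elements of lag $n$ lie in the graded $F[\alpha,\beta]$-module $\mathcal M$ generated by the finitely many sequences $\theta_{d-n}^i\epsilon^dc(d-n)^{\bm}$.

The space $\bigoplus_s\cA^\zeta_\kappa$ is a graded submodule of $\mathcal M$. So it is finitely generated, and its Hilbert series has denominator $(1-X)(1-X^{q-1})$.

We have $\sigma\beta=\beta+\alpha^{q-1}$ and $\sigma(\alpha\beta)=-\alpha^q/D_1$. So $\beta$ and $\alpha\beta$ lie in $\cB$, and $\bigoplus_s\cB_\kappa^0$ is a module over $F[\beta,\alpha\beta]$. The map $\sigma$ embeds it in $\mathcal M$ as a graded module over $F[\beta+\alpha^{q-1},\alpha^q]$. Since $F[\alpha,\beta]$ is finite over this ring, the module is finitely generated. Its Hilbert series therefore has denominator $(1-X^{q-1})(1-X^q)$.
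\end{proof}

\section{Proof of the main theorems}\label{sec:main}

By Proposition \ref{prop:zeta}, Theorem \ref{thm:ind} and Corollary \ref{cor:hilb}, the sum of the spaces $\CZ_\kappa$ is direct, and
\begin{equation}\label{eq:final}
\sum_{w,\bm}\dim_F\CZ_{N,w,\bm}(\xi)\,X^wY^{\bm}=\frac{\sE}{\sE-\sH}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We work modulo the monomials in $Y$ which do not divide $Y^{\bm}$. It suffices to show that $\sH/\sE\equiv\sH_*/\sE_*$. For $n<q$ this is Proposition \ref{prop:small}(1). For $n=q$, note that $\sH_*/\sE_*$ equals $\gamma_NJ$ at $Y=0$. So Proposition \ref{prop:small} gives
\[ \frac{\sH_*}{\sE_*}\,\sE\equiv\frac{\sH_*}{\sE_*}(\sE_*+XY^{\bm})\equiv\sH_*+\gamma_NXJY^{\bm}\equiv\sH. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A word of $\CB_{N,w}$ splits uniquely into blocks with weights $(q,\dots,q,s')$, where $0<s'<q$. Each block carries one arbitrary root of unity, on its first entry. So these words have generating series $1/(1-\gamma_NJ)$, and their number is $d_N(w,0)$. They span by Proposition \ref{prop:int}. By Theorem \ref{thm:C} they are therefore linearly independent over $K_N$.
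\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We count the words of all types which have no descent and satisfy $q\nmid s_j$. Call a word of entries $\iota_i$, with $i$ weakly increasing, a \emph{run}. Runs have generating series $\mathsf R=\prod_i(1-XY_i)^{-1}$.

Call a word without descent which consists of one index followed by a run a \emph{block}. A block of type $\bm'$ is determined by the weight and the root of unity of its first entry, and by the length $0,\dots,|\bm'|$ of its run. Indeed, the run must take the largest variables. So blocks have generating series
\[ \mathsf B=\gamma_NJ\sum_{\bm'}\frac{1-X^{|\bm'|+1}}{1-X}Y^{\bm'}. \]
The blocks which begin with some $\iota_i$ are the nonempty runs. Every word to be counted is uniquely a run followed by blocks which do not begin with an $\iota_i$. The generating series is thus $\mathsf R/(1-(\mathsf B-\mathsf R+1))=1/(1-\mathsf B/\mathsf R)$, which is \eqref{eq:d}.

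In the generic case, $\CS_{N,w,\bm}$ spans $\CZ_{N,w,\bm}(\xi)$ by Propositions \ref{prop:descent} and \ref{prop:small}(1). It is a basis by Theorem \ref{thm:C}. The twisted polylogarithms are entire functions of $t$. So the finitely many spanning identities specialize to every admissible point at which their denominators do not vanish, and we apply Theorem \ref{thm:C} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(1) For the system $\cA^\zeta$, the elements \eqref{eq:basis} span the spaces $\CZ_\kappa$ over $F$, and they are linearly independent over $L$. The polynomial of $S_\kappa$ is computed in the proof of Lemma \ref{lem:power}. The spaces $\cA_\kappa^\zeta$ and $\cB_\kappa$ are then found from \eqref{eq:rec}, inside the finite-dimensional space of bounded elements of lag $n$. The proof of Proposition \ref{prop:span} is an algorithm for the expansions.

(2) Multiply the numerator and the denominator in \eqref{eq:final} by $(1-X^{q-1})(1-X^q)$. By Propositions \ref{prop:small}(1) and \ref{prop:rational}, the fraction becomes $\mathsf N/(Q_N-\mathsf P)$, where all $\mathsf N_{\bm}$ and $\mathsf P_{\bm}$ are polynomials in $X$, and $\mathsf P_0=0$. Its coefficient of $Y^{\bm}$ is
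\begin{equation}\label{eq:expand}
\sum_{j=0}^n\ \sum_{\substack{\bm_0+\dots+\bm_j=\bm\\ \bm_1,\dots,\bm_j\ne0}}\frac{\mathsf N_{\bm_0}\mathsf P_{\bm_1}\cdots\mathsf P_{\bm_j}}{Q_N^{\,j+1}}.
\end{equation}
This proves (2).

(3) The series \eqref{eq:d} has an expansion of the same form. By Proposition \ref{prop:small}(1), the two expansions differ only in terms where some $|\bm_i|\ge q$. Such terms have $j\le n-q+1$.

The polynomial $1-Q_N$ has positive coefficients in degrees $1,\dots,q$, with sum greater than $1$. So $1/\varrho<1$ is a simple root of $Q_N$, and all other roots have larger modulus. This gives the error term.

Finally, the terms of \eqref{eq:expand} with $j=n$ involve only $\mathsf N_0=1-X^q$ and the $\mathsf P_{\bm'}$ with $|\bm'|=1$. These do not depend on $\xi$. They are positive at $1/\varrho$, because $\sH_{\bm'}-\sE_{\bm'}$ counts elements of the sets $\cH_\kappa$ and is nonzero. So the pole at $1/\varrho$ has order exactly $n+1$, which gives the asymptotic formula.
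\end{proof}

\begin{remark}\label{rem:sharp}
Let $q>2$, $k=q+1$ and $\bm=(1,\dots,1)$. There are $\gamma_N+2^k\gamma_N^2$ twisted MZV's of weight $2$ and type $\bm$, and $d_N(2,\bm)$ is this number minus $q\gamma_N$.

Fix $\epsilon$. Write $\psi_i$ for the sequence $\psi$ of the type which omits the $i$th variable. Then
\[ c_i(d)\psi_i(d)=\alpha(d-1)c(d-1)^{\bm}(\xi_i-\theta_{d-1}). \]
Hence each of the two families of $q+1$ sequences
\[ \epsilon^d\alpha c_i\psi_i\qquad\text{and}\qquad\tau_i\epsilon^d\beta_i\Delta\psi_i=\epsilon^dv\alpha(\alpha c^{\bm}-c_i\psi_i) \]
spans a space of dimension at most $2$. Up to the factors $\tau_i$, their sums are the twisted MZV's of $2(q+1)$ different words of length $2$. This gives $(2q-2)\gamma_N>q\gamma_N$ independent relations. So the dimension is smaller than $d_N(2,\bm)$.
\end{remark}

\begin{remark}\label{rem:jump}
Let $N=1$, $k=2q-1$ and $\bm=(1,\dots,1)$. There is one twisted MZV of weight $1$ and type $\bm$, and it has absolute value $1$ on the unit polydisc. By the work of Angl\`es, Pellarin and Tavares Ribeiro \cite{APT16,APT18}, it is the product of an entire function and of
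\[ \theta-\sum_{i_1<\dots<i_q}t_{i_1}\cdots t_{i_q}. \]
Choose positive integers $n_1<\dots<n_{k-1}$ prime to $p$, such that $n'=1+n_1+\dots+n_{q-1}$ is not a power of $q$. Put $\xi_i=\theta^{-n_i}$ for $i<k$. Then this polynomial vanishes for some $\xi_k\in K$ of degree $n'$, and comparing degrees shows that $\xi$ is admissible. So the dimension is $1$ at some admissible points and $0$ at others.
\end{remark}

\end{document}
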